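\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\env}{\mathbf w}
\newcommand{\ww}{\mathrm w}
\newcommand{\one}{\mathbf 1}

\title{\bf\Large Maximal Entropy Random Walks on $(\Z/L\Z)^d$:\\ Law of large numbers and cutoff in random environments}
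\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a large lattice with random defects, the Maximal Entropy Random Walk (MERW) is expected to settle in one small region after a long journey through metastable traps. We determine the duration of this journey on the torus $(\Z/L\Z)^d$ with i.i.d.\ bounded loops, in every dimension $d\ge2$ and for every non-degenerate law of the loops.

The time needed to reach the localization center obeys a law of large numbers on the scale $L$, and the MERW has a total variation cutoff at time $t_*L$, for a deterministic $t_*\in(0,\infty)$. The disorder need not be weak or have a density, and no regularity of the Lyapunov norm is assumed: the finiteness of the torus selects a one-sided derivative of this norm.

\medskip\noindent{\bf AMS Classification (2020):} 60K37, 60J10, 82B41, 82B44
\end{abstract}

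\tableofcontents

\section{Introduction}

\subsection{Maximal Entropy Random Walks in finite and infinite volume}

Let $A=(a_{x,y})$ be the weighted adjacency matrix of a finite connected undirected graph. Denote by $\lambda$ its largest eigenvalue and by $\psi$ the positive eigenvector with $\sum_x\psi_x^2=1$. The \emph{Maximal Entropy Random Walk} (MERW) is the Markov chain $(X_t)_{t\ge0}$ with transition probabilities
\[
p_{x,y}=a_{x,y}\frac{\psi_y}{\lambda\psi_x}.
\]
It is reversible for $\pi=\psi^2$. For a path $\gamma=(\gamma_0,\dots,\gamma_n)$ from $x$ to $y$, write $|\gamma|=n$ and $a_\gamma=\prod_{i<n}a_{\gamma_i,\gamma_{i+1}}$. Then
\begin{equation}\label{eq:path}
\PP_x\big((X_0,\dots,X_n)=\gamma\big)=a_\gamma\lambda^{-n}\,\psi_y/\psi_x .
\end{equation}

Burda, Duda, Luck and Waclaw \cite{BDLW09} argued that, on a lattice with any density of random defects, $\pi$ concentrates in the largest nearly spherical region without defects. They also described the dynamics, on the basis of simulations on diluted lattices: the walker relaxes quickly inside a good region, then tunnels slowly to better and better ones until it finds the optimal one \cite{BDLW10}. Relaxation times have been computed on some deterministic graphs, such as Cayley trees \cite{OB12}.

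For random loops on the infinite line, Duboux, Gerin and Offret \cite{DGO25} proved that every MERW has a deterministic positive speed. Their proof uses continued fractions, which are specific to dimension one. They single out $d\ge2$ as a much harder problem, and they point out how different their results are from the localization seen in finite volume.

We treat the finite-volume model in all dimensions $d\ge2$ and show that both phenomena occur in it. The MERW localizes, and the time it takes to do so is given by a deterministic positive speed.

\subsection{Our results: MERWs on the torus}

Fix $d\ge2$ and $M>0$, and let $\T=(\Z/L\Z)^d$. A \emph{loop environment} is a family $\env=(\ww_x)\in[0,M]^\T$. We put $a_{x,y}=1$ for nearest neighbors, $a_{x,x}=\ww_x$, and $a_{x,y}=0$ otherwise. We write $\PP_x^\env$ and $\EE_x^\env$ for the quenched law and expectation of the MERW started from $x$. Random environments have law $\mu=\nu^{\otimes\T}$, under the same assumption as in \cite{DGO25}.

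\begin{hypothesis}[Hyp-$\nu$]
The law $\nu$ is carried by $[0,M]$, its support contains $M$, and $\nu\ne\delta_M$.
\end{hypothesis}

\begin{defi}
The \emph{center} $x_*$ is the vertex where $\pi$ is maximal. Ties are broken uniformly at random, and this choice is regarded as part of the environment. We set
\[
T=\inf\{t\ge0:X_t=x_*\},\qquad \mathsf d_x(t)=\big\|\PP^\env_x(X_t\in\cdot)-\pi\big\|_{\rm TV},
\]
and $t_{\rm mix}(\eps)=\min\{t:\max_x\mathsf d_x(t)\le\eps\}$. For $u\in\cC=[-\frac12,\frac12]^d$, we put $x(u)=x_*+\lfloor Lu\rfloor$.
\end{defi}

\noindent The results are as follows.
\begin{itemize}
\item Section \ref{sec:det} contains estimates for a fixed environment.
\item In Section \ref{sec:traps} we study the traps of an i.i.d.\ environment.
\begin{itemize}
\item The relaxation time is $L^{o(1)}$, and $\pi$ is concentrated within distance $L^{o(1)}$ of $x_*$ (Theorem \ref{th:loc}).
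\item The mean of $T$ is $O(L)$ from every starting point, and deep traps account for a small fraction of it (Proposition \ref{prop:time}).
\end{itemize}
\item Section \ref{sec:lln} contains the main results.
\begin{itemize}
\item {\bf Law of large numbers} (Theorem \ref{th:lln}). There is a deterministic homogeneous function $\tau$, with $|u|_1\le\tau(u)\le C|u|_1$, such that for every $u\in\cC$,
\[
\EE^\env_{x(u)}\Big|\frac TL-\tau(u)\Big|\longrightarrow0\qquad\text{in $\mu$-probability.}
\]
\item {\bf Cutoff} (Theorem \ref{th:cutoff}). For every $\eps\in(0,1)$,
\[
\frac{t_{\rm mix}(\eps)}{L}\longrightarrow t_*:=\max_{u\in\cC}\tau(u)\qquad\text{in $\mu$-probability.}
\]
\item In the extreme directions of the Lyapunov norm, the whole trajectory converges to a uniform straight motion (Theorem \ref{th:traj}).
\end{itemize}
\end{itemize}

Cutoff does not follow from the orders of magnitude of the mixing and relaxation times. In Aldous' example \cite[Ch.~18]{LP17}, a walk drifts towards the bulk of its stationary law along one of two routes with different speeds, and there is no cutoff. The issue is the concentration of hitting times (see \cite{BHP17}), so we have to exclude a competition between fast and slow routes in the random medium.

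\subsubsection*{Connection with random walks in random potentials}

By \eqref{eq:path}, the MERW run until time $T$ is a crossing random walk in the potential $M-\ww$. Sznitman \cite{Szn95} proved, for Brownian motion in a non-negative Poissonian potential, that the mean crossing time is at most linear in the distance. Zerner \cite{Zer98} constructed the Lyapunov norms on $\Z^d$. The standard route to a law of large numbers requires these norms to be differentiable in the killing rate. In \cite{IV10} the law of large numbers is recorded as open, except at weak disorder in dimension $d\ge4$; see also the discussion in \cite{GJR23}. Regularity of limit shapes has recently been obtained for some planar models at zero temperature \cite{Ope26,JRS26}, and we do not use those results.

The closest earlier work is that of Ding and Xu \cite{DX20} on the walk conditioned to survive among hard Bernoulli obstacles. They show that it reaches a single island in a time at most linear in the distance. They also use Green functions in which time is rewarded, together with the convergence rates of Alexander \cite{Ale97}, and we borrow this combination. Lower bounds on the first spectral gap were proved for regular potentials in \cite{KM09} and for hard Poissonian obstacles in \cite{Szn23}. We know of no earlier law of large numbers for the travel time, or cutoff theorem, in these models with $d\ge2$.

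The new point is the following. The spectral radius in infinite volume is $\Lambda=2d+M$, whereas on the torus $\lambda<\Lambda$. Compared with the infinite-volume weights, each step of the MERW therefore receives a reward $\zeta_L=\log(\Lambda/\lambda)$. This reward tends to $0$, so the walk only uses routes that are optimal to leading order. But it is at least a negative power of $\log L$, whereas the errors in the shape theorem are polynomially small. Among the optimal routes, the \emph{slowest} ones are thus selected. Their duration is a one-sided derivative of a concave function, and such a derivative always exists.

\paragraph{Notation.} A difference $y-x$ of two points of $\T$ is identified with its representative in $(-L/2,L/2]^d$. We write $|\cdot|$ for the supremum norm and $B(x,r)=\{y:|y-x|\le r\}$. Functions on $\T$ are identified with diagonal matrices, and inequalities between symmetric matrices are in the sense of quadratic forms. Constants $c,C$ depend only on $d$ and $\nu$ (in Section \ref{sec:det}, on $d,M,v_0$), unless a further parameter appears as a subscript. The side $L$ is always large.

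\section{MERW on the torus: deterministic loop environments}\label{sec:det}

\subsection{Preliminaries}

Put $V=M-\ww$ and $H=\Lambda-A$, so that
\[
\langle f,Hf\rangle=\sum_{\{x,y\}:\,x\sim y}(f_x-f_y)^2+\sum_xV_xf_x^2 .
\]
For $D\subset\T$, let $A_D,H_D$ be the principal submatrices indexed by $D$, and let $\cE(D)\le\cE_2(D)$ be the two lowest eigenvalues of $H_D$. The \emph{energy} $\cE(D)$ depends only on $V|_D$. It is non-decreasing in $V$ and non-increasing in $D$. We write $\cE_*=\cE(\T)=\Lambda-\lambda$.

A \emph{ground state} of $D$ is a non-negative unit eigenvector $\phi$ of $H_D$ for $\cE(D)$, extended by zero. We write $\phi^2(S)=\sum_{x\in S}\phi_x^2$. The eigenvalue equation gives the Harnack inequality
\begin{equation}\label{eq:harnack}
\sum_{y\sim x}\phi_y\le\Lambda\phi_x,\qquad x\in D.
\end{equation}

Fix $v_0>0$. A site is an \emph{obstacle} if $V_x\ge2v_0$, and it is \emph{clear} if $V_x\le v_0$. For an integer $1\le K<L/2$, let $\cO_K$ be the set of sites $x$ such that $B(x,K)$ contains an obstacle.

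\begin{lem}\label{lem:obstacle}
There is $c_0\in(0,1]$ such that $H\ge c_0K^{-d-1}\one_{\cO_K}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:obstacle}]
Join $x\in\cO_K$ to an obstacle $z$ by a simple path of at most $dK$ edges inside $B(x,K)$. Then $f_x^2\le2f_z^2+2dK\sum(f_y-f_{y'})^2$, the sum being over the edges of the path. Now sum over $x$. Each edge and each obstacle is used at most $(2K+1)^d$ times.
\end{proof}

The next lemma is the IMS localization formula (see \cite{Sim83}), with a slowly varying scale as in the work of Fefferman and Phong (see \cite{Fef83}).

\begin{lem}\label{lem:ims}
Let $\rho:\T\to[1,L/4]$ satisfy $|\rho(x)-\rho(y)|\le|x-y|/2$. There are functions $\Phi_z$ supported in $B(z,\rho(z))$, with $\sum_{z\in\T}\Phi_z^2=1$, such that for every $f$,
\begin{equation}\label{eq:ims}
\sum_z\langle\Phi_zf,H\Phi_zf\rangle\le\langle f,Hf\rangle+C_0\sum_x\rho(x)^{-2}f_x^2 .
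\end{equation}
Here $C_0\ge1$ depends only on $d$. Moreover $\rho(z)\le2\rho(x)$ whenever $\Phi_z(x)\ne0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:ims}]
Let $\chi_z(x)=(\rho(z)-|x-z|)_+$, and view $\chi(x)=(\chi_z(x))_z$ as a vector of $\ell^2(\T)$. If $\chi_z(x)\ne0$, then $|x-z|<\rho(z)\le2\rho(x)$. Hence $\|\chi(x)-\chi(y)\|^2\le C\rho(x)^d$ for $y\sim x$. If $|x-z|\le\rho(x)/3$, then $\chi_z(x)\ge\rho(x)/2$. Hence $\|\chi(x)\|^2\ge c\rho(x)^{d+2}$.

The unit vectors $\Phi(x)=\chi(x)/\|\chi(x)\|$ thus satisfy $\|\Phi(x)-\Phi(y)\|\le C/\rho(x)$ for $y\sim x$. We conclude with $2f_xf_y\le f_x^2+f_y^2$ and the identity
\[
\sum_z\langle\Phi_zf,H\Phi_zf\rangle-\langle f,Hf\rangle=\sum_{\{x,y\}:\,x\sim y}\|\Phi(x)-\Phi(y)\|^2f_xf_y .\qedhere
\]
\end{proof}

Take $\rho\equiv r\in[1,L/4]$ and let $\phi$ be a ground state of $D$. The weights $\omega_z=\|\Phi_z\phi\|^2$ sum to $1$, and
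\begin{equation}\label{eq:ims2}
\sum_{z:\,\omega_z>0}\omega_z\,\cE\big(D\cap B(z,r)\big)\le\cE(D)+C_0r^{-2}.
\end{equation}

\begin{lem}\label{lem:gap}
Let $D$ be connected with $|D|\ge2$, with ground state $\phi$ and gap $g=\cE_2(D)-\cE(D)$.
\begin{enumerate}
\item For $Q\subsetneq D$, one has $\cE(D\setminus Q)\ge\cE(D)+g\,\phi^2(Q)$.
\item If $\phi^2(Q)\le1/2$, then $\cE(D\setminus Q)\le\cE(D)+2\Lambda\phi^2(Q)$.
\item For $1\le r\le L/4$, there is $z$ such that $\phi^2(D\setminus B(z,r))\le C_0/(gr^2)$.
\item There are disjoint non-empty sets $D_+,D_-\subset D$ with $\cE(D_\pm)\le\cE_2(D)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
A unit vector $f$ supported in $D\setminus Q$ has $\langle f,\phi\rangle^2\le1-\phi^2(Q)$, which gives (1). For (2), take $f=\phi\one_{D\setminus Q}$. By \eqref{eq:harnack},
\[
\langle f,(H-\cE(D))f\rangle=\sum_{x\in Q}\sum_{y\sim x,\,y\notin Q}\phi_x\phi_y\le\Lambda\phi^2(Q).
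\]
Item (3) follows from (1) and \eqref{eq:ims2}. For (4), a second eigenvector $f$ is orthogonal to $\phi>0$, so both sets $D_\pm=\{\pm f>0\}$ are non-empty. Its positive and negative parts satisfy $H_Df_\pm\le\cE_2(D)f_\pm$ pointwise on $D_\pm$, and we use them as test functions.
\end{proof}

\subsection{From local energies to occupation times}

Let $\cR=\{X_t:t<T\}$. This is a connected set.

\begin{prop}\label{prop:hardy}
Let $\rho$ be as in Lemma \ref{lem:ims}, with $\rho\ge8C_0$. Assume that
\begin{equation}\label{eq:local}
\cE\big(B(z,\rho(z))\setminus\{x_*\}\big)\ge\cE_*+\frac1{2\rho(z)}\qquad\text{for all }z\in\T.
\end{equation}
Put $Y=\sum_{t<T}1/\rho(X_t)$. Then, for all $x,z\in\T$,
\[
\EE_x^\env\big[\#\{t<T:X_t=z\}\big]\le8\Lambda\rho(z)\,\PP_x^\env(z\in\cR)\qquad\text{and}\qquad\EE_x^\env[Y^2]\le CL^2 .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
Let $D=\T\setminus\{x_*\}$. For $f$ supported in $D$, apply \eqref{eq:local} to each $\Phi_zf$ in \eqref{eq:ims}. This gives the Hardy inequality
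\begin{equation}\label{eq:hardy}
\lambda-A_D=H_D-\cE_*\ge\frac1{4\rho}-\frac{C_0}{\rho^2}\ge\frac1{8\rho}.
\end{equation}
By \eqref{eq:path}, the walk started from $z\in D$ visits $z$ on average $\lambda(\lambda-A_D)^{-1}(z,z)$ times before $T$. Inversion reverses the order of positive matrices, so this is at most $8\Lambda\rho(z)$. The first claim follows from the strong Markov property.

Let $\xi=1/(16\Lambda\rho)$ and $\widetilde A=e^{\xi/2}A_De^{\xi/2}/\lambda$. By \eqref{eq:hardy}, $\widetilde A\le e^\xi(1-2\xi)\le e^{-\xi}\le e^{-c/L}$. Since $\widetilde A$ is symmetric with non-negative entries, its norm is its top eigenvalue. By \eqref{eq:path} and \eqref{eq:harnack}, for $x\in D$,
\[
\EE_x^\env\big[e^{Y/(16\Lambda)}\big]\le C\,\frac{\psi_{x_*}}{\psi_x}\sum_{n\ge0}\sum_{y\sim x_*}\widetilde A^n(x,y)\le CL\Lambda^{dL}\le e^{CL}.
\]
Markov's inequality gives $\PP_x^\env(Y>CL+t)\le e^{-ct}$ for $t\ge0$, and the second claim follows.
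\end{proof}

\subsection{Generating functions of paths}

In infinite volume one cannot reward every step, because the generating functions would diverge. We only reward the steps made near obstacles. Let
\[
s_K=\frac{c_0K^{-d-1}}{2\Lambda},\qquad 0\le s\le s_K,\qquad0\le\kappa\le1 .
\]
Give a path $\gamma$ the weight
\[
a_\gamma\Lambda^{-|\gamma|}\exp\big(s\,\#\{t<|\gamma|:\gamma_t\in\cO_K\}-\kappa|\gamma|\big).
\]
Let $G_\kappa^{K,s}(x,y)$ be the total weight of the paths from $x$ to $y$. Let $F_\kappa^{K,s}(x,y)$ be that of the \emph{first-passage} paths, which visit $y$ only at their end. We omit $\kappa$ when it is zero. When $s=\kappa=0$ we write $G^0$ and $F^0$.

\begin{lem}\label{lem:paths}
Let $0<m\le\min\{1,\kappa+\cE_*/(2\Lambda)\}$, and abbreviate $F=F^{K,s}_\kappa$, $G=G^{K,s}_\kappa$.
\begin{enumerate}
\item The paths of length $t$ from $x$ to $y$ have total weight at most $2e^{-mt}$. Thus $G\le C/m$.
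\item $F(x,y)\ge e^{-C|y-x|}$, \ $G(x,y)=F(x,y)G(y,y)$, \ and $F(x,z)\ge F(x,y)F(y,z)$.
\item Sample a first-passage path from $x$ to $y$ proportionally to its weight. Its mean length is at most $\frac Cm\big(|y-x|+\log\frac2m\big)$, and its mean number of visits to any site is at most $C/m$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
Put $\xi=s\one_{\cO_K}$. Averaging Lemma \ref{lem:obstacle} with $H\ge\cE_*$ gives $A/\Lambda\le1-\xi-\cE_*/(2\Lambda)$. So the symmetric non-negative matrix $e^{-\kappa}e^{\xi/2}Ae^{\xi/2}/\Lambda$ has norm at most $e^{-m}$, and (1) follows.

In (2), the first bound comes from a shortest path, and the identity from cutting at the first visit to $y$. The last inequality is $G(x,z)\ge F(x,y)G(y,z)$, divided by $G(z,z)$.

By (1) and (2), the mean of $e^{m|\gamma|/2}$ is at most $Cm^{-1}e^{C|y-x|}$, and Jensen's inequality bounds the mean length. Finally, take a first-passage path with a marked visit to $z$, and remove the cycle between the first visit to $z$ and the marked one. The cycle and the remaining first-passage path determine the marked path. So the mean number of visits is at most $G(z,z)$.
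\end{proof}

\section{MERW on the torus: traps in \emph{i.i.d.} loop environments}\label{sec:traps}

From now on Hyp-$\nu$ is in force. We fix $v_0$ so that a site is an obstacle with probability $p_+>0$. It is then clear with probability $p_->0$. An event holds \emph{with high probability} (w.h.p.) if its $\mu$-probability tends to $1$ as $L\to\infty$.

Three facts will be used repeatedly. First, by Lemma \ref{lem:obstacle},
\begin{equation}\label{eq:lifshitz}
\mu\big(\cE(D)<c_0K^{-d-1}\big)\le|D|(1-p_+)^{K^d}.
\end{equation}

Second, suppose that a given site $z$ is an obstacle on the event $\cA$, and that replacing $V_z$ by any clear value sends $\cA$ into $\cA'$. Conditioning on the other sites gives
\begin{equation}\label{eq:flip}
\mu(\cA)/p_+\le\mu(\cA')/p_- .
\end{equation}

Third, for deterministic $D_1,D_2\subset\T$ and $E\in\R$,
\begin{equation}\label{eq:bk}
\mu\big(\exists\text{ disjoint }S_1\subset D_1,\ S_2\subset D_2:\ \cE(S_1),\cE(S_2)\le E\big)\le\mu(\cE(D_1)\le E)\,\mu(\cE(D_2)\le E).
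\end{equation}
Indeed, on a finite product space, the probability that two events occur on disjoint sets of coordinates is at most the product of their probabilities \cite{BK85,Rei00}. Apply this to $V$ rounded down to a multiple of $1/j$, which lowers energies by at most $1/j$, and let $j\to\infty$.

\subsection{Traps are rare}

We first replace $\cE_*$ by a deterministic level. Let
\[
\ell=\lfloor L^{1/10}\rfloor,\qquad B=B(0,\ell),\qquad\Theta(E)=\mu(\cE(B)\le E),\qquad\theta_L=(\ell/L)^d\log\log L,
\]
and put $E_L=\min\{E:\Theta(E)\ge\theta_L\}$. Then $\mu(\cE(B)<E_L)\le\theta_L$. We claim that
\begin{equation}\label{eq:edge}
E_L\to0,\qquad\text{and w.h.p.}\qquad\sigma_L:=(\log L)^{-d-2}\le\cE_*\le E_L .
\end{equation}
For each $E>0$, a large fixed ball has energy at most $E$ with positive probability, because $M\in\operatorname{supp}\nu$. As $\theta_L\to0$, this gives $E_L\to0$. The torus contains $c(L/\ell)^d$ disjoint translates of $B$, so $\mu(\cE_*>E_L)\le(\log L)^{-c}$. The lower bound is \eqref{eq:lifshitz} with $K=\lceil\log L\rceil$.

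\begin{defi}
For an integer $r\ge1$, the ball $B(y,r)$ is a \emph{trap} if $\cE(B(y,r))<E_L+1/r$. We denote by $p_L(r)$ the probability of this event.
\end{defi}

Nothing is assumed on the behavior of $\nu$ near $M$, so we have no asymptotics for the Lifshitz tail. We use instead an induction on scales in the style of \cite{vDK89}.

\begin{prop}\label{prop:rare}
For every $q$ there is $r_q$ such that, for all large $L$ and all $r_q\le r\le\ell$,
\[
p_L(r)\le r^{-q}+L^{-3d/4}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:rare}]
We may take for $q$ an integer larger than $2d(d+3)$. The number $r_q$ is chosen large, independently of $L$. Put $D=B(0,r)$ and $m=\lfloor r^{1/(2d)}\rfloor$.

There are finitely many $r\ge r_q$ with $m<r_q$. For these, $E_L\le1/r$ when $L$ is large. Then \eqref{eq:lifshitz} with $K=\lfloor r^{1/(d+2)}\rfloor$ gives $p_L(r)\le\mu(\cE(D)<2/r)\le r^{-q}$.

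Now let $m\ge r_q$, and assume the bound at scale $m$. Since $L\ge r^{10}$, it implies $p_L(m)\le2r^{-d-2}$. Put $b=\lceil(\log r)^{2/3}\rceil$ and consider two conditions:
\begin{itemize}
\item[(a)] there are no $q+1$ disjoint traps of radius $m$ that meet $D$;
\item[(b)] for each $x\in D$, the set $D\cap B(x,b)$ contains an obstacle.
\end{itemize}
By independence, (a) fails with probability at most $((4r+1)^dp_L(m))^{q+1}\le r^{-q-1}$. Condition (b) fails with probability at most $|D|(1-p_+)^{b^d}\le r^{-q-1}$, since $d\ge2$.

Suppose that (a) and (b) hold and that $E_L\le\cE(D)<E_L+1/r$. Apply \eqref{eq:ims2} with radius $m$ to the ground state $\phi$ of $D$. Every energy on the left is at least $E_L$, and it is at least $E_L+1/m$ when $B(z,m)$ is not a trap. The total weight $\omega_z$ of such $z$ is therefore at most $m/r+C_0/m\le1/2$. So $\phi^2$ gives mass at least $1/2$ to the union of the traps of radius $m$ that meet $D$. By (a), this union is covered by $q$ balls of radius $3m$. Hence $\phi_x^2\ge c_qr^{-1/2}$ for some $x$. By (b) and \eqref{eq:harnack}, some obstacle $z\in D$ satisfies
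\[
v_0\phi_z^2\ge v_0c_qr^{-1/2}\Lambda^{-2db}\ge1/r .
\]
Testing with $\phi$, we see that making $z$ clear brings $\cE(D)$ strictly below $E_L$. Summing \eqref{eq:flip} over $z\in D$, and using $D\subset B$, we obtain
\[
p_L(r)\le2r^{-q-1}+\Big(1+|D|\frac{p_+}{p_-}\Big)\mu(\cE(D)<E_L)\le r^{-q}+C\ell^d\theta_L\le r^{-q}+L^{-3d/4}.\qedhere
\]
\end{proof}

\subsection{The best trap is unique}

\begin{thm}\label{th:loc}
For every $\eps\in(0,1)$, w.h.p.\ the three quantities
\[
\cE_2(\T)-\cE_*,\qquad\pi(x_*),\qquad\cE(\T\setminus\{x_*\})-\cE_*
\]
are at least $L^{-\eps}$, and $\pi(B(x_*,L^\eps))\ge1-L^{-\eps}$.
\end{thm}

The main step is an anti-concentration estimate for $\cE(B)$ that allows $\nu$ to have atoms.

\begin{lem}\label{lem:anti}
Fix $0<\eps<1/10$. Put $\delta=L^{-\eps}$ and $\eta=(\log L)^{-1/10}$. For large $L$ and all $E\le E_L+4\delta$,
\[
\Theta(E)-\Theta(E-5\delta)\le C\eta\theta_L\qquad\text{and}\qquad\Theta(E)\le2\theta_L .
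\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Let $r=\lfloor L^{\eps/(d+2)}\rfloor$. If $\cE(B)\le E_L+1/(2r)$, then by \eqref{eq:ims2} a trap of radius $r$ meets $B$. By Proposition \ref{prop:rare} with $q$ large, this has probability at most $C\ell^dL^{-3d/4}\le L^{-3d/5}$. Lemma \ref{lem:gap}(4) and \eqref{eq:bk} give
\[
\mu\big(\cE_2(B)\le E_L+1/(2r)\big)\le L^{-6d/5}.
\]
Partition $B$ into rectangular \emph{cells} with sides between $b$ and $2b$, where $b=\lceil(\log L)^{2/3}\rceil$. Let $\cA$ be the event on which $\cE(B)\le E$, $\cE_2(B)>E_L+1/(2r)$, and in every cell the proportions of obstacles and of clear sites are within $\eta$ of $p_+$ and $p_-$. Since $\eta^2b^d\ge(\log L)^{17/15}$, Hoeffding's inequality shows that
\begin{equation}\label{eq:A}
\Theta(E)\le\mu(\cA)+L^{-d}.
\end{equation}

Order the cells, and let $Q^*$ be the first cell $Q$ that maximizes $\cE(B\setminus Q)$. Lowering $V$ at a site of $Q^*$ leaves $\cE(B\setminus Q^*)$ unchanged and does not increase any other $\cE(B\setminus Q)$. \emph{It therefore does not change $Q^*$.}

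On $\cA$, the gap of $B$ is at least $1/(4r)$. By Lemma \ref{lem:gap}(3), the ground state $\phi$ of $B$ has $\phi_x^2\ge cr^{-d}$ for some $x$. By Lemma \ref{lem:gap}(1), removing the cell of $x$ raises the energy by at least $cr^{-d-1}$. The same is then true of $Q^*$, so $\phi^2(Q^*)\ge cr^{-d-1}$ by Lemma \ref{lem:gap}(2). As $b=o(\log L)$, \eqref{eq:harnack} yields
\[
v_0\min_{z\in Q^*}\phi_z^2\ge r^{-d-1}L^{-o(1)}\ge5\delta .
\]

Let $\cA'$ be the event on which $\cE(B)\le E-5\delta$ and every cell has a proportion at most $p_-+2\eta$ of clear sites. For a cell $Q$ and $z\in Q$, we have shown that making $z$ clear sends
\[
\cA\cap\{Q^*=Q,\ z\text{ is an obstacle}\}\qquad\text{into}\qquad\cA'\cap\{Q^*=Q,\ z\text{ is clear}\}.
\]
Apply \eqref{eq:flip}, divide by $|Q|$, and sum over $z$ and $Q$. This gives
\[
(1-\eta/p_+)\,\mu(\cA)\le(1+2\eta/p_-)\,\mu(\cA').
\]
With \eqref{eq:A}, we get $\Theta(E)\le(1+C\eta)\Theta(E-5\delta)+L^{-d}$. Both claims follow, because $\Theta(E-5\delta)\le\theta_L$ and $L^{-d}\le\eta\theta_L$.
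\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
For the gap we may assume $\eps<1/10$. Let $\delta=L^{-\eps}$. Fix a family of at most $C(L/\ell)^d$ translates of $B$ such that every ball of radius $\ell/2$ lies in one of them.

Suppose that $\cE_*\le E_L$ and $\cE_2(\T)\le\cE_*+\delta$. Apply \eqref{eq:ims2}, with radius $\ell/2$, to the two sets given by Lemma \ref{lem:gap}(4). We find disjoint sets $S_\pm$, contained in members $B_\pm$ of the family, such that
\[
\cE_*\le\cE(B_\pm)\le\cE(S_\pm)\le\cE_*+2\delta\le E_L+2\delta .
\]
There are at most $C(L/\ell)^d$ pairs $(B_+,B_-)$ that intersect. By \eqref{eq:bk} and Lemma \ref{lem:anti}, each of them arises in this way with probability at most $4\theta_L^2$. For a disjoint pair, the two energies are independent, at most $E_L+2\delta$, and within $2\delta$ of each other. By Lemma \ref{lem:anti}, this has probability at most $C\eta\theta_L^2$. The total is at most
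\[
C(L/\ell)^d\theta_L^2+C\eta(\log\log L)^2\longrightarrow0 .
\]
By \eqref{eq:edge}, the bound on the gap holds for every $\eps>0$.

Lemma \ref{lem:gap}(3) now shows that w.h.p.\ some ball of radius $L^{\eps/(2d)}$ has $\pi$-mass at least $1/2$. Hence $\pi(x_*)\ge L^{-\eps}$. The third bound follows from the first two (with $\eps/2$) and Lemma \ref{lem:gap}(1). Finally, by Lemma \ref{lem:gap}(3) again, w.h.p.\ the complement of some ball of radius $L^\eps/2$ has mass less than $L^{-\eps}$. This ball must contain $x_*$.
\end{proof}

\subsection{The time spent in traps}

For $t\le t'$, let $N_K(t,t')=\#\{t\le j<t':X_j\in\cO_K\}$.

\begin{prop}\label{prop:time}
There are constants $r_0,C_1$ with the following property. For each fixed $K\ge r_0$, w.h.p.\ one can write $T=T'+T''$, with $0\le T'\le N_K(0,T)$, in such a way that for all $x\in\T$,
\[
\EE_x^\env[(T')^2]\le C_1K^2L^2\qquad\text{and}\qquad\EE_x^\env[T'']\le C_1L/K .
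\]
In particular, $\max_x\EE_x^\env[T]\le CL$ w.h.p.
\end{prop}

Let $R=\lfloor L^{1/(20d+30)}\rfloor$. Call a ball \emph{bad} if it is a trap or contains no obstacle. By Proposition \ref{prop:rare}, we can fix an integer $r_0\ge8C_0$ such that, for large $L$,
\begin{equation}\label{eq:bad}
\mu(B(y,r)\text{ is bad})\le r^{-d(2d+3)},\qquad r_0\le r\le R .
\end{equation}
Define
\[
\rho(x)=\max\Big(\{r_0\}\cup\big\{2r-\tfrac12|x-y|:\ r_0\le r\le R,\ B(y,r)\text{ is bad}\big\}\Big).
\]
This function is $\frac12$-Lipschitz with values in $[r_0,2R]$. We bound its sums by the covering argument used for greedy lattice animals \cite{CGGK93}.

\begin{lem}\label{lem:animal}
W.h.p., for all connected $S\subset\T$ and all $k\ge r_0$,
\[
\sum_{x\in S}\rho(x)\one_{\{\rho(x)>k\}}\le C(|S|+L)/k .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:animal}]
Fix $r\in[r_0,R]$ and let $h=r^{2d+3}\le L^{1/10}$. Let $n_r(S)$ be the number of sites $y$ within distance $4r$ of $S$ such that $B(y,r)$ is bad.

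A walk of at most $2|S|$ steps covers $S$. Record its position every $h$ steps, and round it to the grid $(h\Z\cap[0,L))^d$. Repeating points if needed, we get grid points $y_1,\dots,y_n$, with $n=\lceil(2|S|+L)/h\rceil$ and $|y_{i+1}-y_i|\le3h$, such that $U=\bigcup_iB(y_i,3h)$ contains the $4r$-neighborhood of $S$. For a given $n$, there are at most $L^d9^{dn}$ such sequences.

Fix one of them. Color $\T$ greedily with $J=(4r+1)^d$ colors, so that sites of the same color are at distance more than $2r$. Let $Z_j$ count the centers of bad balls of radius $r$ that lie in $U$ and have color $j$, and let $Z=\sum_jZ_j$. Each $Z_j$ is a sum of independent indicators. By convexity, \eqref{eq:bad} and $|U|\le n(7h)^d$,
\[
\EE_\mu[e^{Z/J}]\le\max_j\EE_\mu[e^{Z_j}]\le\exp(2|U|h^{-d})\le\exp(2\cdot7^dn).
\]
So, for $C$ large, the probability that $Z>CJn$ for some sequence of length $n$ is at most $L^de^{-n}$. Sum over $n\ge L^{9/10}$ and $r\le R$. We find that w.h.p., for all $S$ and $r$,
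\[
n_r(S)\le Cr^{-d-3}(|S|+L).
\]
If $\rho(x)>k$, there is a bad ball $B(y,r)$ with $r_0\le r\le R$, $2r\ge\rho(x)$ and $|x-y|\le4r$. The sum in the lemma is thus at most $\sum_{r>k/2}2r(8r+1)^dn_r(S)\le C(|S|+L)/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:time}]
We check that \eqref{eq:local} holds w.h.p. If $\rho(z)\le R$, put $r=\lceil\rho(z)\rceil$. The ball $B(z,r)$ is not bad, since otherwise $\rho(z)\ge2r$. So its energy is at least $E_L+1/r\ge\cE_*+1/(2\rho(z))$. If $\rho(z)>R$, we use instead the bound $\cE(\T\setminus\{x_*\})\ge\cE_*+1/R$ of Theorem \ref{th:loc}. Thus Proposition \ref{prop:hardy} applies.

By Lemma \ref{lem:animal} with a large constant $k$, at most $(|\cR|+L)/2$ sites of $\cR$ have $\rho>k$. At most $kY$ of them have $\rho\le k$. Hence $|\cR|\le2kY+L$ and $\EE_x^\env|\cR|\le CL$.

Let $T'$ and $T''$ count the times $t<T$ with $\rho(X_t)\le K$ and with $\rho(X_t)>K$. If $z\notin\cO_K$, then $B(z,K)$ is bad and $\rho(z)\ge2K$. So $T'\le N_K(0,T)$. Also $T'\le KY$, which gives the second moment. Finally,
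\[
\EE_x^\env[T'']\le8\Lambda\,\EE_x^\env\Big[\sum_{z\in\cR}\rho(z)\one_{\{\rho(z)>K\}}\Big]\le\frac{C(\EE_x^\env|\cR|+L)}K\le\frac{C_1L}K.\qedhere
\]
\end{proof}

\section{MERW on the torus: speed and cutoff in \emph{i.i.d.} loop environments}\label{sec:lln}

In this section, $o(L)$ denotes a quantity whose ratio to $L$ tends to $0$ in probability. A seminorm on $\R^d$ is \emph{symmetric} if it is invariant under changes of sign of the coordinates. Such a seminorm $\beta$ is non-decreasing in each $|u_i|$. The representative of $y-x$ therefore minimizes $\beta$ among all lifts to $\Z^d$, and $(x,y)\mapsto\beta(y-x)$ satisfies the triangle inequality on $\T$.

\subsection{Lyapunov norms with a polynomial error}

\begin{prop}\label{prop:shape}
Fix $K$. For $0\le s\le s_K$ there is a deterministic symmetric seminorm $\alpha_{K,s}$, with $\alpha_{K,s}(u)\le C|u|$, such that
\[
\sup_{0\le s\le s_K}\mu\Big(\max_{x,y\in\T}\big|\log F^{K,s}(x,y)+\alpha_{K,s}(y-x)\big|>L^{39/40}\Big)\longrightarrow0 .
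\]
The same holds with $G^{K,s}$ in place of $F^{K,s}$.
\end{prop}

We combine concentration at a small killing rate, as in \cite{IV10}, with a convex hull argument in the spirit of \cite{Ale97}. Talagrand's convex distance inequality \cite[Th.~4.1.1]{Tal95} is used in the following form. Suppose that for each $\env$ there are numbers $c_z(\env)\ge0$, with $\sum_zc_z(\env)^2\le\Sigma$, such that
\[
Z(\env')\ge Z(\env)-\sum_{z:\,\ww'_z\ne\ww_z}c_z(\env)\qquad\text{for all }\env'.
\]
Then $Z$ differs from its median by more than $t$ with probability at most $4e^{-t^2/(4\Sigma)}$.

\begin{proof}[Proof of Proposition \ref{prop:shape}]
Let $n$ be large, $n^3\le L\le n^4$ and $\kappa=n^{-1/10}$. We drop the superscripts $K,s$. All estimates are uniform in $s$ and in $L$ in this range.

\medskip\noindent\emph{Step 1: concentration at distance $n$.} Let $|z|=n$. Summing over the loop steps shows that $F_\kappa(x,x+z)$ is a sum over nearest-neighbor first-passage paths, in which a jump from $y$ has weight
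\[
\big(\Lambda e^{\kappa-s\one_{\cO_K}(y)}-\ww_y\big)^{-1}\in\big[(e\Lambda)^{-1},1\big].
\]
This weight depends only on the environment in $B(y,K)$. Let $l_y$ be the mean number of visits to $y$, as in Lemma \ref{lem:paths}(3). By Jensen's inequality, $Z=\log F_\kappa(x,x+z)$ satisfies Talagrand's condition with $c_y=C\sum_{y'\in B(y,K)}l_{y'}$. Lemma \ref{lem:paths}(3) with $m=\kappa$ gives, in every environment,
\[
\sum_yc_y^2\le C_K\max_yl_y\sum_yl_y\le C_Kn\kappa^{-2}=C_Kn^{6/5}.
\]

By Lemma \ref{lem:paths}(1) and (2), the paths of length at most $n^2$ make up at least half of $F_\kappa(x,x+z)$. The law of their contribution depends neither on $x$ nor on $L$. Let $-f_n(z)$ be the smallest median of its logarithm. The function $f_n$ is invariant under changes of sign, and Lemma \ref{lem:paths} gives $\frac12n^{9/10}\le f_n(z)\le Cn$. By a union bound, with probability tending to $1$ as $n\to\infty$,
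\begin{equation}\label{eq:conc}
\big|\log F_\kappa(x,x+z)+f_n(z)\big|\le n^{7/10}\qquad\text{for all }x\in\T\text{ and }|z|=n .
\end{equation}

\noindent\emph{Step 2: large distances.} Define a symmetric norm by
\[
\beta_n(u)=\min\Big\{\sum_{|z|=n}t_zf_n(z):\ t_z\ge0,\ \sum_{|z|=n}t_zz=u\Big\}.
\]
We have $\beta_n(u)\le C|u|$, and this linear program has a minimizer with at most $d$ non-zero coefficients. Assume \eqref{eq:conc}. Take such a minimizer for $u=y-x$, and concatenate $\lfloor t_z\rfloor$ displacements equal to $z$, for each $z$. The remaining displacement has norm at most $dn$. By Lemma \ref{lem:paths}(2),
\[
\log F_\kappa(x,y)\ge-(1+2n^{-1/5})\beta_n(y-x)-Cn .
\]
For the converse, fix $y$ and put $\varphi(x)=F_\kappa(x,y)\exp\big((1-3n^{-1/5})\beta_n(y-x)\big)$. If $|y-x|\ge n$, cut the paths when they first reach distance $n$ from $x$. Since $\beta_n(z)\le f_n(z)$,
\[
\varphi(x)\le\sum_{|z|=n}\exp\big(n^{7/10}-3n^{-1/5}f_n(z)\big)\varphi(x+z)\le Cn^de^{-n^{7/10}/2}\max\varphi\le\tfrac12\max\varphi .
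\]
So the maximum of $\varphi$ is attained within distance $n$ of $y$, where $\varphi\le e^{Cn}$. Altogether,
\[
\max_{x,y}\big|\log F_\kappa(x,y)+\beta_n(y-x)\big|\le CLn^{-1/5}.
\]

\noindent\emph{Step 3: removing the killing.} Assume also $\cE_*\ge\sigma_L$. Lemma \ref{lem:paths} then applies without killing, with $m=\sigma_L/(2\Lambda)$. With Jensen's inequality, it gives
\[
0\le\log F-\log F_\kappa\le C\kappa L/\sigma_L\qquad\text{and}\qquad0\le\log G-\log F\le\log(C/\sigma_L).
\]
Hence, with probability tending to $1$,
\begin{equation}\label{eq:betan}
\max_{x,y}\big|\log F(x,y)+\beta_n(y-x)\big|\le Ln^{-1/11},
\end{equation}
and likewise for $G$.

Let $n\le n'\le2n$ and $L=n^4$. With positive probability, \eqref{eq:betan} holds for both $n$ and $n'$. The deterministic norms therefore satisfy $|\beta_n(u)-\beta_{n'}(u)|\le Cn^{-1/11}|u|$. Summing over dyadic scales, we see that $\beta_n$ converges to a symmetric seminorm $\alpha_{K,s}$, with an error of the same order. It remains to take $n=\lfloor L^{1/3}\rfloor$ in \eqref{eq:betan}.
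\end{proof}

The seminorm $\alpha=\alpha_{K,0}$ does not depend on $K$. It is the quenched Lyapunov norm of the simple random walk on $\Z^d$ in the potential $\log(1+V/(2d))$. Indeed, Zerner \cite{Zer98} proved that the first-passage weight from $0$ to $z$ on $\Z^d$ is almost surely $e^{-\alpha'(z)+o(|z|)}$, for a norm $\alpha'$. As $A/\Lambda$ is substochastic, the first-passage paths from $0$ to $\lfloor Lu\rfloor$ that leave $B(0,L/3)$ then have weight at most $e^{-cL}$ w.h.p., both on $\T$ and on $\Z^d$. For small $u$ this is negligible, so $\alpha=\alpha'$.

The function $\log F^{K,s}$ is convex in $s$, and non-decreasing in $s$ and in $K$. These properties pass to $-\alpha_{K,s}(u)$. In the next definition, the first limit is therefore non-increasing as $s\downarrow0$, and the second one is non-decreasing.

\begin{defi}\label{def:tau}
For $u\in\R^d$ and $0<s\le s_K$, set
\[
\tau_{K,s}(u)=\frac{\alpha(u)-\alpha_{K,s}(u)}s,\qquad\tau_K(u)=\lim_{s\downarrow0}\tau_{K,s}(u),\qquad\tau(u)=\lim_{K\to\infty}\tau_K(u).
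\]
\end{defi}

\subsection{The law of large numbers}

\begin{thm}\label{th:lln}
Let $d\ge2$ and assume Hyp-$\nu$. The function $\tau$ is homogeneous of degree one and upper semicontinuous, and $|u|_1\le\tau(u)\le C|u|_1$. For every $u\in\cC$,
\[
\EE^\env_{x(u)}\big|T/L-\tau(u)\big|\longrightarrow0\qquad\text{in $\mu$-probability.}
\]
Moreover, with $t_*=\max_\cC\tau$ and for every $\eps>0$, we have $\max_x\PP_x^\env(T>(t_*+\eps)L)\to0$ in $\mu$-probability.
\end{thm}

We bound the mean of $T$ from below and $T$ itself from above. Both bounds use the convex function
\[
\Xi_x(\zeta)=\log\sum_\gamma a_\gamma\Lambda^{-|\gamma|}e^{\zeta|\gamma|},
\]
where the sum is over first-passage paths from $x$ to $x_*$. Recall that $\zeta_L=\log(\Lambda/\lambda)$. By \eqref{eq:edge}, $\zeta_L\to0$ in probability, and $\zeta_L\ge\sigma_L/\Lambda$ w.h.p. Since $T$ is almost surely finite, \eqref{eq:path} gives
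\begin{equation}\label{eq:Xi}
\Xi_x(0)=\log F^0(x,x_*),\qquad\Xi_x(\zeta_L)=\log\frac{\psi_x}{\psi_{x_*}},\qquad\Xi_x'(\zeta_L)=\EE_x^\env[T].
\end{equation}

\begin{lem}\label{lem:lower}
For every $K$ and $u\in\cC$, one has $\EE^\env_{x(u)}[T]\ge L\tau_K(u)-o(L)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $x=x(u)$ and $s=\sigma_L/\Lambda$. This value of $s$ is deterministic, it is at most $s_K$ for large $L$, and it is at most $\zeta_L$ w.h.p. Clearly $\Xi_x(s)\ge\log F^{K,s}(x,x_*)$. By convexity and Proposition \ref{prop:shape}, w.h.p.
\[
\EE_x^\env[T]\ge\frac{\Xi_x(s)-\Xi_x(0)}s\ge L\,\frac{\alpha(u)-\alpha_{K,s}(u)}s-\frac{2L^{39/40}+C}s .
\]
The first term is at least $L\tau_K(u)$. The second is $o(L)$, because $1/s=\Lambda(\log L)^{d+2}$.
\end{proof}

\begin{lem}\label{lem:upper}
Fix $K$, $s\in[0,s_K]$ and $\eps>0$. For $0\le t\le t'\le T$, put
\[
\Delta(t,t')=\alpha(X_t-X_0)+\alpha_{K,s}(X_{t'}-X_t)+\alpha(x_*-X_{t'})-\alpha(x_*-X_0)+sN_K(t,t').
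\]
Then $\max_x\PP_x^\env\big(\max_{t\le t'\le T}\Delta(t,t')>\eps L\big)\to0$ in $\mu$-probability.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Fix $k>0$. By \eqref{eq:path} and \eqref{eq:Xi}, a first-passage path $\gamma$ from $x$ to $x_*$ with $|\gamma|\le kL$ has probability at most $e^{k\zeta_LL}a_\gamma\Lambda^{-|\gamma|}/F^0(x,x_*)$. Cutting it at times $t$ and $t'$, we get
\begin{multline*}
\EE_x^\env\Big[\one_{\{T\le kL\}}\sum_{t\le t'\le T}e^{\Delta(t,t')}\Big]\\
\le e^{k\zeta_LL}\sum_{z,z'\in\T}\frac{G^0(x,z)e^{\alpha(z-x)}\;G^{K,s}(z,z')e^{\alpha_{K,s}(z'-z)}\;G^0(z',x_*)e^{\alpha(x_*-z')}}{F^0(x,x_*)e^{\alpha(x_*-x)}} .
\end{multline*}
By Proposition \ref{prop:shape} and $\zeta_L\to0$, the right side is at most $e^{o(L)}$, uniformly in $x$. Markov's inequality then handles the event $\{T\le kL\}$. By Proposition \ref{prop:time}, w.h.p.\ $\max_x\PP_x^\env(T>kL)\le C/k$, and $k$ is arbitrary.
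\end{proof}

For $s>0$, the triangle inequality for $\alpha$ gives
\begin{equation}\label{eq:NK}
N_K(t,t')\le\tau_{K,s}(X_{t'}-X_t)+\Delta(t,t')/s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:lln}]
Fix $K\ge r_0$ and $s\in(0,s_K]$, and write $T=T'+T''$ as in Proposition \ref{prop:time}. By \eqref{eq:NK} and Lemma \ref{lem:upper}, $(T'-\tau_{K,s}(x-x_*))_+/L$ tends to $0$ in probability, uniformly in the starting point $x$. Its second moment is bounded, so its mean also tends to $0$. Therefore
\begin{equation}\label{eq:upper}
\max_x\EE_x^\env\big[(T-\tau_{K,s}(x-x_*))_+\big]\le C_1L/K+o(L).
\end{equation}

Compare this with Lemma \ref{lem:lower}, applied with any $K'$. As $\tau_{K,s}$ is continuous, we get $\tau_{K'}\le\tau_{K,s}+C_1/K$ on $\cC$. Hence
\[
\tau_K\le\tau\le\tau_K+C_1/K\qquad\text{on }\cC .
\]
Each $\tau_K$ is a non-increasing limit of continuous non-negative homogeneous functions. So $\tau$ is homogeneous, bounded on $\cC$, and upper semicontinuous.

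Let $x=x(u)$. Letting $s\downarrow0$ and then $K\to\infty$ in \eqref{eq:upper} gives $\EE_x^\env[(T-L\tau(u))_+]=o(L)$. Letting $K\to\infty$ in Lemma \ref{lem:lower} gives $\EE_x^\env[T-L\tau(u)]\ge-o(L)$. Since $|y|=2y_+-y$, this proves the convergence. The bound $\tau(u)\ge|u|_1$ follows, because $T$ is at least the graph distance from $x$ to $x_*$.

Finally, the compact sets $\{u\in\cC:\tau_{K,s}(u)\ge t_*+\eps/2\}$ decrease to the empty set as $s\downarrow0$. One of them is thus empty. For that $s$, \eqref{eq:upper} gives $\max_x\PP_x^\env(T>(t_*+\eps)L)\le2C_1/(\eps K)+o(1)$, and $K$ is arbitrary.
\end{proof}

\begin{rem}
By translation invariance, $x_*$ is uniform on $\T$ and independent of the environment seen from $x_*$. For the MERW started at the origin, the annealed law of $T/L$ therefore converges to that of $\tau(U)$, with $U$ uniform on $\cC$.
\end{rem}

\begin{rem}
By \eqref{eq:Xi} and Proposition \ref{prop:time}, $0\le\Xi_x(\zeta_L)-\Xi_x(0)\le\zeta_L\EE_x^\env[T]=o(L)$. So the stationary law has the profile $\max_x|\log\pi(x)+2\alpha(x-x_*)|=o(L)$.
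\end{rem}

\subsection{Cutoff}

\begin{thm}\label{th:cutoff}
Let $d\ge2$ and assume Hyp-$\nu$. For every $\eps\in(0,1)$,
\[
t_{\rm mix}(\eps)/L\longrightarrow t_*\in[d/2,\infty)\qquad\text{in $\mu$-probability.}
\]
Furthermore, for $u\in\cC$ and $t>0$, the distance $\mathsf d_{x(u)}(\lfloor tL\rfloor)$ converges in $\mu$-probability to $1$ if $t<\tau(u)$, and to $0$ if $t>\tau(u)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
Let $k=\lceil\sqrt L\rceil$. We work on the event of Theorem \ref{th:loc} with exponent $1/4$, intersected with $\{\cE_*\le E_L\}$.

The loops are non-negative, so the eigenvalues of $A$ other than $\lambda$ lie in $[-2d,\lambda-L^{-1/4}]$. Also $\lambda\to2d+M>2d$. By reversibility,
\[
\mathsf d_{x_*}(k)\le\pi(x_*)^{-1/2}\big(1-L^{-1/4}/\Lambda\big)^k\longrightarrow0 .
\]
With $D=\T\setminus\{x_*\}$, \eqref{eq:path} gives for the stationary walk
\[
\PP_\pi^\env(T>k)\le\|A_D/\lambda\|^k\le\big(1-L^{-1/4}/\Lambda\big)^k\longrightarrow0 .
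\]
For all $x$ and $n$, we have
\[
\mathsf d_x(n+k)\le\PP_x^\env(T>n)+\mathsf d_{x_*}(k),\qquad
\mathsf d_x(n)\ge\PP_\pi^\env(T\le k)-\PP_x^\env(T\le n+k).
\]
The first inequality is the strong Markov property at $T$. The second is obtained by testing the law of $X_n$ against $y\mapsto\PP_y^\env(T\le k)$.

Theorem \ref{th:lln} now gives the statement on $\mathsf d_{x(u)}$. Its uniform part gives the upper bound on $t_{\rm mix}(\eps)$. For the lower bound, choose $u\in\cC$ with $\tau(u)=t_*$.
\end{proof}

\begin{rem}
Randomness is essential here. If the loops have a fixed period dividing $L$, then $\psi$ is periodic and $\pi$ is comparable to the uniform law. By Lemma \ref{lem:gap}(3) the gap is then $O(L^{-2})$, so the mixing time is at least of order $L^2$.
\end{rem}

\subsection{The macroscopic trajectory}

\begin{thm}\label{th:traj}
Let $u\ne0$ be in the interior of $\cC$, and assume that $u/\alpha(u)$ is an extreme point of the unit ball of $\alpha$. For the MERW started from $x(u)$, in annealed probability,
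\[
\max_{t\le T}\Big|\frac{X_t-x_*}L-\Big(1-\frac t{L\tau(u)}\Big)u\Big|\longrightarrow0 .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:traj}]
Suppose that $y,y'\in\cC$ satisfy $y+y'=u+k$ with $k\in\Z^d$, and $\alpha(y)+\alpha(y')\le\alpha(u)$. If $k_i\ne0$ for some $i$, then monotonicity gives $\alpha(u\pm\eps e_i)\le\alpha(u+k)\le\alpha(u)$ for small $\eps$, which contradicts extremality. So $k=0$. Extremality then forces $y=\vartheta u$ and $y'=(1-\vartheta)u$ for some $\vartheta\in[0,1]$.

Lemma \ref{lem:upper} with $s=0$ and $t'=t$ shows that $\alpha(X_0-X_t)+\alpha(X_t-x_*)\le L\alpha(u)+o(L)$, uniformly in $t\le T$. By compactness, there are $\vartheta_t\in[0,1]$ such that $X_t-x_*=\vartheta_tLu+o(L)$, uniformly in $t\le T$.

Now use \eqref{eq:NK} and Lemma \ref{lem:upper} on the intervals $[0,t]$ and $[t,T]$. The time spent outside $\cO_K$ is at most $T''$, whose mean is at most $C_1L/K$. Letting $s\downarrow0$ and then $K\to\infty$, we obtain, uniformly in $t\le T$,
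\[
t\le(1-\vartheta_t)L\tau(u)+o(L)\qquad\text{and}\qquad T-t\le\vartheta_tL\tau(u)+o(L).
\]
Since $T=L\tau(u)+o(L)$, both are equalities up to $o(L)$.
\end{proof}

\section{Discussion and remaining questions}

For random loops, the successive traps described in \cite{BDLW10} only affect the constant in the mixing time. By Proposition \ref{prop:time}, the traps of scale larger than $K$ take a fraction $O(1/K)$ of the journey. Several questions are not settled by our method.

\begin{itemize}
\item We do not prove a law of large numbers for MERWs on the infinite lattice $\Z^d$. There $\lambda=\Lambda$, so the reward $\zeta_L$ used in Lemma \ref{lem:lower} is absent. We expect the speed in a unit direction $u$ to be $1/\tau(u)$ as well.
\item Theorem \ref{th:traj} covers every direction if $\alpha$ is strictly convex, which we do not prove. We also do not know whether $\tau$ is continuous, or whether its maximum over $\cC$ is attained at a corner.
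\item The proof gives no bound on the cutoff window beyond $o(L)$. It is natural to ask whether the quenched fluctuations of $T$ from a typical starting point are Gaussian and of order $\sqrt L$.
\item For diluted lattices, the Harnack inequality and the concentration step would have to be adapted to the geometry of the percolation cluster. The same selection of a one-sided derivative should then give the exact travel time of the conditioned walk studied in \cite{DX20}.
\end{itemize}

\end{document}
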